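\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,dsfont}

\newtheorem{theo}{\bf Theorem}
\newtheorem{coro}{\bf Corollary}[section]
\newtheorem{lem}[coro]{\bf Lemma}
\newtheorem{prop}[coro]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}[coro]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\opA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dv}{{\rm div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\data}{\textit{\texttt{data}}}

\title[Wolff potential estimates by iteration of the flux]
{Wolff potential estimates for problems with Orlicz growth\\ by iteration of the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided Wolff potential estimate for
$\opA$-superharmonic functions, where $\opA$ is measurable in the space variable
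and has doubling Orlicz growth. The estimate is derived from two test functions
and the Sobolev inequality in $W^{1,1}$. We solve no auxiliary Dirichlet problem
and quote no Harnack-type inequality. The quantity we iterate is the integral of
$G(|Du|)/|Du|$ over a superlevel set, which obeys a linear recursion. The result
holds for all radii and has no additive error term.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear equations have no representation formula, and pointwise potential
estimates serve as its substitute. Kilpel\"ainen and Mal\'y \cite{KM92,KM94}
proved that a nonnegative $p$-superharmonic function is bounded from both sides
in terms of the Wolff potential of its Riesz measure. Chlebicka, Giannetti and
Zatorska-Goldstein \cite[Theorem~1]{CGZG} extended this to equations
\[
-\dv\,\opA(x,Du)=\mu\geq 0
\]
whose growth is governed by an $N$-function $G\in\Delta_2\cap\nabla_2$. With
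$g=G'$, the relevant potential is
\begin{equation}\label{wolff}
\cW^\mu_G(x_0,R)=\int_0^R g^{-1}\left(\frac{\mu(B(x_0,\rho))}{\rho^{n-1}}\right)d\rho .
\end{equation}
Their theorem yields continuity criteria and a Hedberg--Wolff theorem
\cite{CGZG}, and it enters the recent identification of superharmonic functions
with renormalized solutions \cite{CKLZ}. Our aim is to give it an elementary
proof.

Let us recall the available methods. The original one \cite{KM94} raises a level
$l$ along shrinking balls. It chooses each new level through the integral of
$(u-l)_+^\gamma$, $\gamma>p-1$, and ends with the weak Harnack inequality for
this exponent. See \cite{KLL} for its adaptation to nonlocal problems with Orlicz
growth. A second method, due to Trudinger and Wang \cite{TW} and developed in
\cite{KK,Hara}, replaces $u$ by solutions of Dirichlet problems in annuli. It
needs existence theory, the comparison principle, and the Harnack and weak
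Harnack inequalities. This is the route of \cite{CGZG}, and of \cite{BK} for
generalized Orlicz growth. A third method \cite{KuMi} compares $u$ with solutions
of the homogeneous equation in balls, using quantitative monotonicity and decay
estimates. An upper bound for superminimizers of Orlicz functionals was obtained
earlier by Mal\'y \cite{Maly}.

We also raise a level along shrinking balls, but we follow a different quantity:
the mean of $\one_{\{u>l\}}G(|Du|)/|Du|$ over a ball, which we call the
\emph{flux above $l$}. The flux and the measure bound the energy of $u$ between
any two higher levels. Conversely, if $\{u>l\}$ has small density, these energies
bound the flux with a small factor. Hence
\[
\text{flux in }B_r\ \leq\ \tfrac14\left(\text{flux in }B_{2r}
+\frac{\mu(B_{2r})}{r^{n-1}}\right).
\]
This recursion is linear, so the lack of homogeneity causes no difficulty and no
exponent has to be tuned. Applied to $u$, it produces the Wolff potential.
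Applied to $-u$, it gives the weak form of Harnack's inequality that we need. The
same small factor then bounds the total flux in terms of $\inf u$, and this
implies the lower estimate. Thus one lemma replaces both the auxiliary problems
and the Harnack theory of the earlier proofs.

Several ingredients are classical. Raising levels along balls and telescoping
infima come from \cite{KM92,KM94}, the former going back to De Giorgi \cite{DG}.
Lemma~\ref{lem:level} is a local, discrete form of the level-set arguments of
Maz'ya \cite{Mazya} and Talenti \cite{Tal} and of the truncation estimates in
\cite{BG,BBGGPV}. The logarithmic estimate and its use follow Moser \cite{Mos},
and absorbing a supremum over balls is a standard device, cf.~\cite{Sim}. A De
Giorgi iteration with $L^1$-norms of gradients appears in \cite{Min}, where it
gives gradient bounds. What we have not found in the literature is the recursion
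for the flux above a level, and the derivation of the whole theorem from it.

Section~\ref{sec:result} states the result. Section~\ref{sec:prelim} lists the
facts we quote and proves two energy estimates. Section~\ref{sec:proof} contains
the main proof.

\section{The main result and a consequence}\label{sec:result}

\subsection{The problem and the main result}

We work under the hypotheses of \cite{CGZG}.

\subsubsection*{\underline{Assumption {\bf (A)}}}
The set $\Omega\subset\rn$, $n\geq2$, is open and bounded. The $N$-function
$G\in C^1((0,\infty))$, with $g=G'$, belongs to $\Delta_2\cap\nabla_2$ in the
sense that
\begin{equation}\label{indices}
1<p:=\inf_{t>0}\frac{tg(t)}{G(t)}\leq\sup_{t>0}\frac{tg(t)}{G(t)}=:q<\infty .
\end{equation}
The field $\opA:\Omega\times\rn\to\rn$ is a Carath\'eodory function, is strictly
monotone in the second variable, and satisfies
\begin{equation}\label{structure}
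\opA(x,\xi)\cdot\xi\geq c_1^\opA G(|\xi|),\qquad
|\opA(x,\xi)|\leq c_2^\opA g(|\xi|)
\end{equation}
with $c_1^\opA,c_2^\opA>0$. We write $\data=(p,q,c_1^\opA,c_2^\opA)$.

Superharmonic functions $u$ and their measures $\mu_u$ are defined in
Section~\ref{ssec:sh}.

\begin{theo}\label{theo:main}
Under Assumption {\bf (A)}, let $u$ be nonnegative, $\opA$-superharmonic and
finite a.e.\ in $B(x_0,2R)\subset\Omega$. Then
\begin{equation}\label{main}
C_L\,\cW_G^{\mu_u}(x_0,R)\leq u(x_0)\leq
C_U\Big(\inf_{B(x_0,R)}u+\cW_G^{\mu_u}(x_0,R)\Big),
\end{equation}
where $C_L,C_U>0$ depend only on $\data$ and $n$.
\end{theo}

\begin{rem}
In \cite[Theorem~1]{CGZG} the radius is required to be small, and the potential
is replaced by $\cW_G^{\mu_u}(x_0,R)-R$ on the left and by
$\cW_G^{\mu_u}(x_0,R)+R$ on the right. That statement therefore follows from
Theorem~\ref{theo:main}.
\end{rem}

\subsection{Harnack's inequality}
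In our approach Harnack's inequality is a consequence of the theorem. It is the
case $\mu_u=0$ of the following estimate.

\begin{coro}
Under Assumption {\bf (A)}, if $u$ is nonnegative, $\opA$-superharmonic and
finite a.e.\ in $B(x_0,5R)\subset\Omega$, then
\[
\sup_{B(x_0,R)}u\leq C_U\Big(\inf_{B(x_0,R)}u
+\sup_{x\in B(x_0,R)}\cW_G^{\mu_u}(x,2R)\Big).
\]
\end{coro}
\begin{proof}
For $x\in B(x_0,R)$ we have $B(x_0,R)\subset B(x,2R)$ and
$B(x,4R)\subset B(x_0,5R)$. Apply \eqref{main} at $x$ with radius $2R$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letter $C$ denotes positive constants depending only on $\data$ and $n$.
Balls are open. A ball called $B$ has radius $r$, the concentric ball of radius
$\sigma r$ is $\sigma B$, and $\fint_B$ is the mean over $B$. Infima are
pointwise.

\subsection{Basic inequalities}
Put $h(t)=G(t)/t$ and $h(0)=0$. By \eqref{indices}, $h$ is an increasing
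bijection of $[0,\infty)$, and
\begin{equation}\label{doubling}
h\leq g\leq qh,\qquad
L^{p-1}h(t)\leq h(Lt)\leq L^{q-1}h(t)\quad\text{for }L\geq1 .
\end{equation}
In particular $|\opA(x,\xi)|\leq Ch(|\xi|)$, the function $h^{-1}$ is doubling,
and $g^{-1}\leq h^{-1}\leq Cg^{-1}$. If $g$ is not injective, this holds for any
choice of its inverse.

For $a\geq0$ and $\lambda>0$, the cases $a\leq\lambda$ and $a>\lambda$ give
\begin{equation}\label{young}
a\leq\lambda+\frac{G(a)}{h(\lambda)},\qquad
h(a)\leq h(\lambda)+\frac{G(a)}{\lambda}.
\end{equation}
With $\lambda=Lb$, the second inequality and \eqref{doubling} yield
\begin{equation}\label{young2}
\frac{h(a)}{h(b)}\leq L^{q-1}+\frac1L\,\frac{G(a)}{G(b)}
\qquad\text{for }b>0,\ L\geq1 .
\end{equation}

We use the Sobolev--Poincar\'e inequality \cite[Section~4.5]{EG} in two forms.
There is $c_n\geq1$, depending only on $n$, such that for $w\in W^{1,1}(B)$
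\begin{equation}\label{poincare}
\fint_B\fint_B|w(x)-w(y)|\,dx\,dy\leq c_nr\fint_B|Dw|\,dx,
\end{equation}
and, if $w$ vanishes on at least half of $B$,
\begin{equation}\label{sobolev}
\Big(\fint_B|w|^{\frac n{n-1}}dx\Big)^{\frac{n-1}n}\leq c_nr\fint_B|Dw|\,dx .
\end{equation}

\subsection{Supersolutions and $\opA$-superharmonic functions}\label{ssec:sh}
Let $U\subset\Omega$ be open. A function $w\in W^{1,G}_{loc}(U)$ is an
\emph{$\opA$-supersolution} if $\int\opA(x,Dw)\cdot D\phi\,dx\geq0$ for all
$0\leq\phi\in C_0^\infty(U)$. By mollification, every nonnegative
$\phi\in W^{1,G}(U)$ with compact support is then admissible. Continuous weak
solutions of $\dv\,\opA(x,Dw)=0$ are called \emph{$\opA$-harmonic}. A lower
semicontinuous $u:U\to(-\infty,\infty]$ is \emph{$\opA$-superharmonic} if, for
every open $V\Subset U$ and every $w\in C(\overline V)$ that is $\opA$-harmonic
in $V$, the inequality $w\leq u$ on $\partial V$ implies $w\leq u$ in $V$. This
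class is closed under adding constants and under taking minima with constants.

\emph{From now on $u$ is nonnegative, $\opA$-superharmonic and finite a.e.\ in
$U$.} The only facts we quote from potential theory are the following.

\begin{prop}[{\cite[Lemma~4.4, Proposition~4.5, Lemma~4.6]{CZG}}]\label{prop:basic}
\leavevmode
\begin{itemize}
\item[(i)] For every $k\in\R$, $\min\{u,k\}$ belongs to $W^{1,G}_{loc}(U)$ and is
an $\opA$-supersolution.
\item[(ii)] In every open $V\Subset U$, $u$ is the pointwise limit of a
nondecreasing sequence of nonnegative continuous $\opA$-superharmonic functions.
\end{itemize}
\end{prop}

These facts are qualitative. They come from the existence and continuity of
solutions to the obstacle problem, and they connect the definition by comparison
with the equation. The monotonicity of $\opA$ is not used anywhere else.

By (i), the generalized gradient $Du$ is defined by
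$D\min\{u,k\}=\one_{\{u<k\}}Du$. It vanishes a.e.\ on each level set $\{u=l\}$.
The measure \emph{generated by $u$} is the nonnegative Radon measure $\mu_u$ with
\begin{equation}\label{riesz}
\int_U\opA(x,Du)\cdot D\phi\,dx=\int_U\phi\,d\mu_u
\qquad\text{for all }\phi\in C_0^\infty(U).
\end{equation}
Here $\opA(x,Du)\in L^1_{loc}(U)$. This also follows from
Proposition~\ref{prop:flux}, whose proof does not involve $\mu_u$. By (i) and
dominated convergence, the left-hand side of \eqref{riesz} is then a nonnegative
distribution, so $\mu_u$ exists.

\subsection{Caccioppoli-type estimates}
Let $0\leq\eta\in C^1_0(U)$. Let $\psi\geq0$ be Lipschitz and piecewise $C^1$ on
$[\inf_Uu,\infty)$, and let it vanish on some $[t,\infty)$. Testing the
supersolution $\min\{u,t\}$ with $\eta\psi(u)$, we get
\begin{equation}\label{test}
-\int_U\eta\,\psi'(u)\,\opA(x,Du)\cdot Du\,dx
\leq\int_U\psi(u)\,\opA(x,Du)\cdot D\eta\,dx .
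\end{equation}
We make two choices of $\psi$. For $v=\pm u$, define the \emph{flux of $v$ above
the level $l$} by
\[
\Phi(v,l,B)=\fint_B\one_{\{v>l\}}h(|Dv|)\,dx .
\]

\begin{lem}\label{lem:strip}
Let $(v,\nu)$ be $(-u,0)$ or $(u,\mu_u)$. There is $c_0=c_0(\data,n)\geq1$ such
that, whenever $2B\Subset U$ and $s<t$,
\begin{equation}\label{strip}
\fint_B\one_{\{s<v<t\}}G(|Dv|)\,dx\leq
c_0\,\frac{t-s}{r}\left(\Phi(v,s,2B)+\frac{\nu(2B)}{r^{n-1}}\right).
\end{equation}
\end{lem}
\begin{proof}
Take $\eta\in C_0^\infty(2B)$ with $\one_B\leq\eta\leq1$ and $|D\eta|\leq2/r$,
and take $\psi(\tau)=\min\{(t-\tau)_+,t-s\}$. By \eqref{test},
\[
c_1^\opA\int_{B\cap\{s<u<t\}}G(|Du|)\,dx\leq
I:=\int_U\psi(u)\,\opA(x,Du)\cdot D\eta\,dx .
\]
Since $0\leq\psi(u)\leq(t-s)\one_{\{u<t\}}$, we have
\[
I\leq C\,\frac{t-s}r\int_{2B\cap\{u<t\}}h(|Du|)\,dx,
\]
which is the claim for $-u$ and the levels $-t<-s$. Since also
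$0\leq t-s-\psi(u)\leq(t-s)\one_{\{u>s\}}$, identity \eqref{riesz} gives
\[
I\leq(t-s)\int_U\eta\,d\mu_u+C\,\frac{t-s}r\int_{2B\cap\{u>s\}}h(|Du|)\,dx,
\]
which is the claim for $u$.
\end{proof}

\begin{lem}\label{lem:log}
If $\inf_Uu>0$ and $4B\Subset U$, then
\begin{equation}\label{log}
\int_{\frac72B}\frac{G(|Du|)}{G(u/r)}\,dx\leq C|B| .
\end{equation}
\end{lem}
\begin{proof}
Take $\eta\in C_0^\infty(4B)$ with $\one_{\frac72B}\leq\eta\leq1$ and
$|D\eta|\leq4/r$. Let $\psi(\tau)=\int_\tau^t G(s/r)^{-1}ds$ for $0<\tau<t$ and
$\psi(\tau)=0$ for $\tau\geq t$. Since $G(s/r)\geq(s/\tau)^pG(\tau/r)$ for
$s\geq\tau$, we have $\psi(\tau)\leq Cr/h(\tau/r)$. Apply \eqref{test} with
$\eta^q$ in place of $\eta$, and then \eqref{young2} with $L=\Lambda/\eta$ on
$\{\eta>0\}$, where $\Lambda\geq1$. This gives
\[
J:=\int_{\{u<t\}}\eta^q\,\frac{G(|Du|)}{G(u/r)}\,dx
\leq C\int_{\{u<t\}}\eta^{q-1}\frac{h(|Du|)}{h(u/r)}\,dx
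\leq C\Lambda^{q-1}|B|+\frac C\Lambda J .
\]
As $J$ is finite, we absorb the last term by fixing $\Lambda$ large. Then we let
$t\to\infty$.
\end{proof}

\section{Main proof}\label{sec:proof}

Section~\ref{ssec:iter} bounds $v(x_0)$ by a starting level, the flux above that
level, and the potential. Section~\ref{ssec:inf} bounds the level and the flux in
terms of $\inf u$. The two halves of Theorem~\ref{theo:main} are deduced in
Sections~\ref{ssec:lower} and~\ref{ssec:upper}.

\subsection{Iteration of the flux}\label{ssec:iter}
Put $K=2^nc_n$. The next lemma does not use the equation.

\begin{lem}\label{lem:level}
Let $v=\pm u$, $B\Subset U$, $l\in\R$, $M>0$ and $0<\theta\leq\frac12$. Suppose
that $|B\cap\{v>l\}|\leq\theta^n|B|$ and that
\begin{equation}\label{hyp}
\fint_B\one_{\{s<v<t\}}G(|Dv|)\,dx\leq\frac{t-s}r\,M
\qquad\text{whenever }l\leq s<t .
\end{equation}
Then, with $\delta=K\theta r\,h^{-1}(K\theta^{1-n}M)$,
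\begin{itemize}
\item[(a)] $|B\cap\{v>l+\delta\}|\leq(\theta/2)^n|B|$,
\item[(b)] $\Phi(v,l,B)\leq4K\theta M$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\lambda=h^{-1}(K\theta^{1-n}M)$, so that $\delta=K\theta r\lambda$, and let
$E=\{l<v<l+\delta\}$. By \eqref{young} and the two hypotheses,
\begin{align}
\fint_B\one_E|Dv|\,dx&\leq\theta^n\lambda+\frac{\delta M}{r\,h(\lambda)}
=2\theta^n\lambda,\label{grad}\\
\fint_B\one_E\,h(|Dv|)\,dx&\leq\theta^nh(\lambda)+\frac{\delta M}{r\lambda}
=2K\theta M.\label{oneflux}
\end{align}
The function $\min\{(v-l)_+,\delta\}$ vanishes on at least half of $B$. So
\eqref{sobolev} and \eqref{grad} give
\[
\delta\left(\frac{|B\cap\{v>l+\delta\}|}{|B|}\right)^{\frac{n-1}n}
\leq2c_nr\theta^n\lambda=\delta\,(\theta/2)^{n-1},
\]
which is (a).

By (a), the hypotheses hold again with $(l+\delta,\theta/2)$ in place of
$(l,\theta)$. Repeating the step, we obtain levels $l=l_0<l_1<\dots$ with
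$|B\cap\{v>l_i\}|\to0$. By \eqref{oneflux}, the strip $\{l_i<v<l_{i+1}\}$
contributes at most $2K2^{-i}\theta M$ to $\Phi(v,l,B)$. Since $Dv=0$ a.e.\ on
each $\{v=l_i\}$, summing over $i\geq0$ gives (b).
\end{proof}

We now fix $\theta_0=1/(8Kc_0)$.

\begin{prop}\label{prop:iter}
Let $(v,\nu)$ be $(u,\mu_u)$, or let it be $(-u,0)$ with $u$ continuous. Let
$B=B(x_0,r)$ with $4B\Subset U$, and suppose that for some $l\in\R$ and $F>0$
\[
|B\cap\{v>l\}|\leq\theta_0^n|B|\qquad\text{and}\qquad\Phi(v,l,2B)\leq F .
\]
Then
\[
v(x_0)\leq l+Cr\,h^{-1}(F)+C\,\cW_G^\nu(x_0,4r).
\]
\end{prop}
\begin{proof}
For $j\geq0$ put $r_j=2^{-j}r$, $B_j=B(x_0,r_j)$, and
\[
a_j=\frac{\nu(2B_j)}{r_j^{n-1}},\qquad F_j=\max\{F,a_0,\dots,a_j\}.
\]
Define $l_0=l$ and
$l_{j+1}=l_j+K\theta_0r_j\,h^{-1}(2c_0K\theta_0^{1-n}F_j)$. We claim that
\begin{equation}\label{induction}
|B_j\cap\{v>l_j\}|\leq\theta_0^n|B_j|\qquad\text{and}\qquad
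\Phi(v,l_j,2B_j)\leq F_j .
\end{equation}
For $j=0$ this is the assumption. If it holds for $j$, then by \eqref{strip}
Lemma~\ref{lem:level} applies in $B_j$ with level $l_j$, $\theta=\theta_0$ and
$M=2c_0F_j$. Part (a) implies the first inequality for $j+1$. Part (b) gives the
second, because $2B_{j+1}=B_j$ and
\[
\Phi(v,l_{j+1},B_j)\leq\Phi(v,l_j,B_j)\leq8Kc_0\theta_0F_j=F_j\leq F_{j+1}.
\]

By \eqref{induction}, each $B_j$ contains a point where $v\leq l_j$. As $v$ is
lower semicontinuous, $v(x_0)\leq\lim_jl_j$. Using
$h^{-1}(F_j)\leq h^{-1}(F)+\sum_{i\leq j}h^{-1}(a_i)$ and
$\sum_{j\geq i}r_j=2r_i$, we find
\[
v(x_0)-l\leq C\sum_{j=0}^\infty r_jh^{-1}(F_j)
\leq Cr\,h^{-1}(F)+C\sum_{i=0}^\infty r_ih^{-1}(a_i).
\]
For $2r_i<\rho<4r_i$ we have $a_i\leq4^{n-1}\nu(B(x_0,\rho))/\rho^{n-1}$. These
intervals are disjoint, so the last sum is at most $C\cW_G^\nu(x_0,4r)$.
\end{proof}

\subsection{Bounds in terms of the infimum}\label{ssec:inf}
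The next lemma is a qualitative weak Harnack inequality. It follows from
Proposition~\ref{prop:iter} applied to $-u$.

\begin{lem}\label{lem:harnack}
For every $\kappa>0$ there is $L=L(\kappa,\data,n)>2$ such that, whenever
$4B\Subset U$ and $m=\inf_{3B}u$,
\[
|3B\cap\{u>Lm\}|\leq\kappa|B| .
\]
\end{lem}
\begin{proof}
We may assume that $u$ is continuous and $\inf_Uu>0$. Indeed, let $u_j\uparrow u$
be given by Proposition~\ref{prop:basic}(ii) in a neighbourhood of
$\overline{4B}$. Then $\inf_{3B}(u_j+1/j)\leq m+1/j$, and the sets
$\{u_j+1/j>L(m+1/j)\}$ increase to $\{u>Lm\}$.

Let $E=\frac72B\cap\{u<2m\}$. We first show that $|E|>\omega|B|$ for some
$\omega=\omega(\data,n)>0$. Suppose that $|E|\leq\omega|B|$ with
$0<\omega\leq(\theta_0/4)^n$. Use \eqref{young2} with $b=2m/r$ and with
$\omega^{-1/q}$ in place of $L$. Since $u/r\leq b$ on $E$, estimate \eqref{log}
gives
\[
\int_Eh(|Du|)\,dx\leq C\omega^{1/q}\,h(2m/r)\,|B| .
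\]
For $x\in3B$ we have $B(x,r/2)\subset\frac72B$. Hence
Proposition~\ref{prop:iter} applies to $-u$ in $B(x,r/4)$, with $l=-2m$ and
$F=C\omega^{1/q}h(2m/r)$. Together with \eqref{doubling} it yields
\[
u(x)\geq2m-C\omega^{\frac1{q(q-1)}}\,m\qquad\text{for all }x\in3B .
\]
For a small $\omega=\omega(\data,n)$ this contradicts $\inf_{3B}u=m>0$. So
$|E|>\omega|B|$.

By the first inequality in \eqref{young} with $\lambda=u/r$, we have
$r|D\log u|\leq1+G(|Du|)/G(u/r)$. Therefore \eqref{poincare} and \eqref{log} give
\[
|E|\;|3B\cap\{u>Lm\}|\,\log\frac L2
\leq\int_{\frac72B}\int_{\frac72B}|\log u(x)-\log u(y)|\,dx\,dy\leq C|B|^2 ,
\]
and it remains to take $L$ large.
\end{proof}

\begin{prop}\label{prop:flux}
If $4B\Subset U$, then
\begin{equation}\label{flux}
\fint_{3B}h(|Du|)\,dx\leq C\,H(B),\qquad\text{where}\quad
H(B):=h\Big(\frac1r\inf_{3B}u\Big).
\end{equation}
\end{prop}
\begin{proof}
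By monotone convergence it suffices to treat $\min\{u,k\}+1/k$, $k\geq1$. So we
assume that $1/k\leq u\leq2k$. Let
\[
S=\sup_{4B\Subset U}\ \frac1{H(B)}\fint_Bh(|Du|)\,dx .
\]
By \eqref{young2} with $L=1$, $b=2k/r$, and by \eqref{log},
\[
\fint_Bh(|Du|)\,dx\leq Ch(2k/r)\leq C(2k^2)^{q-1}H(B).
\]
Thus $S<\infty$, and we may assume $S>0$.

Fix $B$ with $4B\Subset U$ and put $m=\inf_{3B}u$. Cover $3B$ by at most $C$
balls $B'$ of radius $r/4$ centred in $3B$. Each of them satisfies
$4B'\subset4B$ and $|B'\cap3B|\geq8^{-n}|B|$. By Lemma~\ref{lem:harnack} with
$\kappa=9^{-n}$, each $B'$ contains a point where $u\leq Cm$, so
$H(B')\leq CH(B)$. Consequently
\begin{equation}\label{cover}
\fint_{3B}h(|Du|)\,dx\leq CS\,H(B),
\end{equation}
and it remains to show that $S\leq C$.

By \eqref{strip} for $-u$ and by \eqref{cover}, inequality \eqref{hyp} holds for
$v=u$ and all $s<t$, with $M=C_1S\,H(B)$ and $C_1=C_1(\data,n)\geq1$. Let
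$\theta=1/(10KC_1)$. Lemma~\ref{lem:harnack} provides $L=L(\data,n)$ such that
$l=Lm$ satisfies $|B\cap\{u>l\}|\leq\theta^n|B|$. Above this level,
Lemma~\ref{lem:level}(b) gives $\Phi(u,l,B)\leq4K\theta M$. Below it, we use
\eqref{young} with $\lambda=l/(\theta r)$ and \eqref{hyp} with $s=0$, $t=l$:
\[
\fint_B\one_{\{u<l\}}h(|Du|)\,dx\leq h(\lambda)+\frac{lM}{r\lambda}
\leq CH(B)+\theta M .
\]
Adding the two bounds, we get
\[
\fint_Bh(|Du|)\,dx\leq CH(B)+5K\theta M=\Big(C+\frac S2\Big)H(B).
\]
Taking the supremum over $B$ gives $S\leq C+S/2$, that is, $S\leq2C$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{theo:main}}\label{ssec:lower}
For $0<\rho\leq2R$ write $B_\rho=B(x_0,\rho)$ and $m(\rho)=\inf_{B_\rho}u$. These
numbers are finite, and $0\leq m(\rho)\leq u(x_0)$.

Let $\rho\leq R$. Test \eqref{riesz} with $\phi\in C_0^\infty(B_{6\rho/5})$ such
that $\one_{B_\rho}\leq\phi\leq1$ and $|D\phi|\leq C/\rho$. Then apply
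Proposition~\ref{prop:flux} to $u-m(2\rho)\geq0$, with $U=B_{2\rho}$ and
$B=B_{2\rho/5}$. Since $m(6\rho/5)\leq m(\rho)$, we obtain
\[
\frac{\mu_u(B_\rho)}{\rho^{n-1}}\leq C\fint_{B_{6\rho/5}}h(|Du|)\,dx
\leq C\,h\left(\frac{m(\rho)-m(2\rho)}{\rho}\right).
\]
Hence, for $0<\ve<R$,
\begin{align*}
\int_\ve^Rg^{-1}\left(\frac{\mu_u(B_\rho)}{\rho^{n-1}}\right)d\rho
&\leq C\int_\ve^R\big(m(\rho)-m(2\rho)\big)\frac{d\rho}\rho\\
&=C\left(\int_\ve^{2\ve}m(\rho)\frac{d\rho}\rho
-\int_R^{2R}m(\rho)\frac{d\rho}\rho\right)\leq C\,u(x_0).
\end{align*}
Letting $\ve\to0$ gives the lower bound in \eqref{main}.\qed

\subsection{Proof of the upper bound in Theorem~\ref{theo:main}}\label{ssec:upper}
Adding $\ve>0$ to $u$ does not change $\mu_u$, so we may assume that
$m=\inf_{B_R}u>0$. Lemma~\ref{lem:harnack} and Proposition~\ref{prop:flux}, with
$U=B_{2R}$ and $B=B_{R/3}$, provide $L=L(\data,n)$ such that
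\[
|B_{R/4}\cap\{u>Lm\}|\leq\theta_0^n|B_{R/4}|\qquad\text{and}\qquad
\Phi(u,Lm,B_{R/2})\leq C\,h(m/R).
\]
Proposition~\ref{prop:iter} in the ball $B_{R/4}$ now gives
\[
u(x_0)\leq Lm+Cm+C\,\cW_G^{\mu_u}(x_0,R),
\]
which is the upper bound in \eqref{main}.\qed

\end{document}
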